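\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\K{{\mathbb K}}
\newcommand\F{{\mathbb F}}
\newcommand\cA{{\mathcal A}}
\newcommand\cG{{\mathcal G}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Universality for foundations and Dressians of matroids}
\author{Claude}
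\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented pasture becomes the foundation of a matroid once an infinitesimal element is adjoined to it. We also determine which pointed fans are reduced Dressians of matroids. In particular, the link of a reduced Dressian can be any compact polyhedron, even for a real-representable matroid with only finitely many representations over each field.
\end{abstract}

\maketitle

\section{Introduction}

The linear representations, the orientations and the valuations of a matroid $M$ are all governed by one algebraic object, the \emph{foundation} $F_M$ of Baker and Lorscheid \cite{BL21,BL25}. In \cite{BL23}, they use it to prove Lafforgue's theorem: if the space of valuations of $M$ modulo rescaling, called the \emph{reduced Dressian}, is a point, then $M$ has finitely many projective equivalence classes of representations over any field. Their argument applies to every finitely generated pasture and uses nothing specific to matroids. This leads to two questions. What distinguishes foundations among pastures? And what distinguishes reduced Dressians among polyhedral fans?

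The corresponding question for realization spaces over fields is answered by Mn\"ev's universality theorem \cite{Mnev,Laf}. Its proof does not settle either of the questions above. Each auxiliary point of a von Staudt construction brings new generators into the foundation. Over a field these are determined by the old ones, or are generic. Over the tropical hyperfield they give rise to new valuations, over which one has no control.

Foundations are classified for matroids with no $U_{2,5}$ or $U_{3,5}$ minor \cite{BL25}. Beyond that class, the literature offers an algorithm \cite{CZ} and a catalogue of examples \cite{BLZ}, which includes the finite fields and the Krasner and sign hyperfields. For Dressians there are computations \cite{OPS,BS}, bounds on the dimension and the number of cells \cite{Pen}, and a close connection with Lorentzian polynomials \cite{BHKL}. We know of no earlier universality theorem for foundations or for reduced Dressians.

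In this paper we prove one of each. The first says that an arbitrary finitely presented pasture is a foundation, up to relations of the form $1+s=1$ which declare certain elements $s$ to be negligible. The second characterizes the reduced Dressians that lie in a strictly convex cone. It realizes all of them by matroids that satisfy the conclusion of Lafforgue's theorem, so that this conclusion places no restriction on the topology of the Dressian.

Both theorems come from one construction, in which complete quadrangles are attached to a single line. Imposing relations by means of quadrangles goes back to Desargues and von Staudt (see \cite{RG}), fixing the order of the points in advance is familiar from Shor's proof of Mn\"ev's theorem \cite{Shor}, and the gluing rests on a theorem of Baker, Lorscheid, Walsh and Zhang \cite{BLWZ}. What is new is that the construction can be made to close up: finitely many points carry enough quadrangles to eliminate every unwanted generator.

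\section{Formulation of the universality theorems}

For a matroid $M$ and a pasture $Q$, let $\cX_M(Q)$ be the set of rescaling classes of (weak) $Q$-representations of $M$. The foundation is characterized by a natural bijection $\cX_M(Q)=\Hom(F_M,Q)$, and it is finitely presented. The definitions are collected in Appendix~\ref{app:pastures}.

\subsection{Universality for foundations}

Call a unit $s$ of a pasture $P$ \emph{small} if $1-1+s\in N_P$. In the tropical hyperfield $\T$ the small units are those that are at most $1$. In the Krasner and sign hyperfields every unit is small, and in a field none is. For $J\subset P^\times$, let $P_J$ be the pasture obtained from $P$ by making the elements of $J$ small. It has the same multiplicative group as $P$, and its null set consists of $N_P$ and the multiples of $1-1+s$ for $s\in J$.

\begin{thm}\label{thm:foundations}
Let $P$ be a finitely presented pasture. Let $I$ be a nonempty subset of $P^\times$ which generates $P^\times$ and is closed under multiplication and under $s\mapsto -s$. Then every finite subset $J_0$ of $I$ is contained in a finite subset $J$ of $I$ such that $P_J$ is the foundation of a $3$-connected matroid.
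\end{thm}

Let $P\langle\epsilon\rangle$ be the pasture obtained from $P$ by adjoining a free unit $\epsilon$. Applying the theorem to $P\langle\epsilon\rangle$, with $I=\{g\epsilon^j\mid g\in P^\times,\ j\geq1\}$, gives the statement of the abstract.

\begin{cor}\label{cor:infinitesimal}
For every finitely presented pasture $P$ there are a $3$-connected matroid $M$ and a finite set $J$ of monomials $g\epsilon^j$, with $g\in P^\times$ and $j\geq1$, such that $F_M\cong P\langle\epsilon\rangle_J$. Consequently, for every pasture $Q$,
\[
\cX_M(Q)\ =\ \big\{(f,t)\in\Hom(P,Q)\times Q^\times \ \big|\ f(g)t^j\text{ is small for all }g\epsilon^j\in J\big\}.
\]
\end{cor}

Nothing is lost in this process: $P$ is the part of $F_M$ of degree zero in $\epsilon$. Some such enlargement of $P$ is necessary (Example~\ref{ex:not}). When all units are already small, however, we obtain an exact classification.

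\begin{cor}\label{cor:finite}
A pasture in which every unit is small is the foundation of a matroid if and only if it is finite. In that case it is the foundation of a $3$-connected matroid.
\end{cor}

\begin{proof}
If $P$ is finite, take $I=P^\times$ and note that $P_J=P$. If $P$ is infinite, the null triples $1-1+s$ fall into infinitely many $P^\times$-orbits, so $P$ is not finitely presented.
\end{proof}

\subsection{Universality for Dressians}

By taking negative logarithms, we view the reduced Dressian $\cX_M(\T)=\Hom(F_M,\T)$ as a subset of the vector space $\Hom(F_M^\times,\R)$.

\begin{df}
A \emph{trinomial fan} is a subset of $\R^d$ defined by finitely many conditions of the form ``$\min(\ell_1,\ell_2,\ell_3)$ is attained at least twice'', where the $\ell_i$ are rational linear forms. A fan is \emph{pointed} if its convex hull contains no line. Two fans are \emph{linearly isomorphic} if an isomorphism between their linear spans carries one onto the other.
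\end{df}

Every reduced Dressian is a trinomial fan, with one condition for each orbit of null triples of units of $F_M$. For pointed fans this turns out to be the only constraint.

\begin{thm}\label{thm:dressians}
Every pointed trinomial fan is linearly isomorphic to the reduced Dressian of a $3$-connected matroid $M$ with the following properties.
\begin{enumerate}
\item $M$ is representable over $\R$ and over every algebraically closed field.
\item $\cX_M(K)$ is finite for every field $K$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:link}
Every finite simplicial complex is PL homeomorphic to the link of the origin in the reduced Dressian of a matroid with properties {\rm(1)} and {\rm(2)}.
\end{cor}

\begin{proof}
After barycentric subdivision, the complex is the clique complex of a graph on a vertex set $V$. The cone over it is the set of $x\in\R^V_{\geq0}$ with $\min(x_u,x_v)=0$ for all distinct non-adjacent $u,v$. It is defined by the triples $(x_u,0,0)$ and $(x_u,x_v,0)$, so it is a pointed trinomial fan.
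\end{proof}

\begin{rem}
Every polyhedral fan is therefore PL homeomorphic to a reduced Dressian. We do not classify the non-pointed reduced Dressians up to linear isomorphism, and we do not characterize foundations among all pastures. Our matroids have large rank, and we do not know whether the theorems hold in a fixed rank.
\end{rem}

\section{Some examples}

\begin{ex}
The weak sign hyperfield is $\{0,\pm1\}$, with $1+1-1$ and $1+1+1$ both null. Baker, Lorscheid and Zhang observe that it is a foundation, and leave open whether it is the foundation of a $3$-connected matroid \cite[Appendix]{BLZ}. By Corollary~\ref{cor:finite} it is. The same holds for every finite hyperfield $H$ with $1\boxplus(-1)=H$.
\end{ex}

\begin{ex}
The group $F_M^\times$ is the inner Tutte group of Dress and Wenzel \cite{DW,BL21}. Let $A$ be a finitely generated abelian group with a chosen element $-1$ of order at most two. Apply Theorem~\ref{thm:foundations} with $I=A$ to the pasture $A\cup\{0\}$ in which no triple of units is null. We find that $A$ is the inner Tutte group of a $3$-connected matroid. This matroid is orientable if $-1$ has order two and generates a direct factor of $A$.
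\end{ex}

\begin{ex}
Suppose that $A$ as above has order $q$. A pasture with unit group $A$ is an arbitrary set of $A$-orbits of unordered triples in $A$. There are $q^2/6+O(q)$ orbits, and at most $q$ of them contain a triple $1-1+s$. By Corollary~\ref{cor:finite}, the number of isomorphism classes of foundations with $q$ units is $2^{q^2/6+O(q)}$. The number of all pastures with $q$ units has the same form.
\end{ex}

\begin{ex}\label{ex:not}
Let $P$ be generated by units $x,y$ subject to $x+y=1$ and $x^5=1$. Its fundamental elements are $x^{\pm1}$, $y^{\pm1}$ and $(-x/y)^{\pm1}$, and no product of two of them is fundamental. In a representation of $U_{2,5}$, some cross ratio is a product of two others. So a $P$-representable matroid has no $U_{2,5}$ minor and, by duality, no $U_{3,5}$ minor. By the structure theorem of \cite{BL25}, its foundation is a tensor product of copies of $\F_2$, $\F_3$ and the near-regular, dyadic and hexagonal partial fields, and thus has no unit of order $5$. Hence $P$ is not a foundation.
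\end{ex}

\begin{ex}
The space $\underline{\mathrm L}_M$ of Lorentzian polynomials with support $M$, modulo rescaling, is homeomorphic to a closed ball from whose boundary the link of the reduced Dressian has been removed \cite[Section 1.4]{BHKL}. By Corollary~\ref{cor:link}, the one-point compactification of $\underline{\mathrm L}_M$ can have the homotopy type of the suspension of any nonempty finite complex. For instance, the compactly supported cohomology of $\underline{\mathrm L}_M$ can contain any finite abelian group.
\end{ex}

\section{Proof of the main theorems}

\subsection{Attaching quadrangles to a line}

Let $L$ be a finite set with at least six elements. A \emph{$Q$-line} on $L$ is a $Q$-representation of the uniform matroid of rank $2$ on $L$. In other words, it is an alternating function $\beta:L^2\to Q$, nonzero off the diagonal, that satisfies the Pl\"ucker relations
\begin{equation}\label{eq:plucker}
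\beta(b,c)\beta(a,t)+\beta(c,a)\beta(b,t)+\beta(a,b)\beta(c,t)\ \in\ N_Q .
\end{equation}

\begin{df}
A \emph{sextet} is a set $\sigma=\{aa',bb',cc'\}$ of three disjoint two-element subsets of $L$. A $Q$-line $\beta$ \emph{respects} $\sigma$ if there are $\kappa_1,\kappa_2,\kappa_3\in Q^\times$ such that for all $t\in L$,
\begin{equation}\label{eq:pencil}
\kappa_1\,\beta(a,t)\beta(a',t)+\kappa_2\,\beta(b,t)\beta(b',t)+\kappa_3\,\beta(c,t)\beta(c',t)\ \in\ N_Q .
\end{equation}
\end{df}

Over a field, this says that three binary quadrics lie in a pencil. The condition is preserved by rescaling and by morphisms of pastures. For $t=a,b,c$, one term of \eqref{eq:pencil} vanishes and the other two are opposite. These three equations determine $(\kappa_1:\kappa_2:\kappa_3)$, and their product is
\begin{equation}\label{eq:involution}
\beta(a,b')\,\beta(b,c')\,\beta(c,a')\ =\ \beta(a,c')\,\beta(b,a')\,\beta(c,b').
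\end{equation}
Note that \eqref{eq:involution} holds whichever member of each pair carries the prime.

Write a given sextet as $\sigma=\{t_{12}t_{34},\,t_{13}t_{24},\,t_{14}t_{23}\}$, with $t_{ij}=t_{ji}$. Let $M_\sigma$ be the simple matroid of rank $3$ on $L\sqcup\{p_1,p_2,p_3,p_4\}$ whose lines with more than two points are $L$ and the six sets $\{p_i,p_j,t_{ij}\}$. We call $\{p_1,\dots,p_4\}$ the \emph{quadrangle} of $\sigma$.

\begin{lemma}\label{lem:quadrangle}
Restriction to $L$ is a bijection from $\cX_{M_\sigma}(Q)$ onto the set of rescaling classes of $Q$-lines that respect $\sigma$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a $Q$-representation of $M_\sigma$. If $x,y,z$ are distinct collinear points and $d,e$ are off their line, then the Pl\"ucker relations give
\begin{equation}\label{eq:degenerate}
\Delta(x,y,d)\Delta(x,z,e)=\Delta(x,y,e)\Delta(x,z,d).
\end{equation}
For the line $L$, this shows that after rescaling the $p_i$ there is a $Q$-line $\beta$ for which the first of the following formulas holds, for all $t,t'\in L$:
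\begin{equation}\label{eq:normal}
\begin{gathered}
\Delta(t,t',p_i)=\beta(t,t'),\qquad \Delta(p_i,p_j,t)=s_{ij}\,\beta(t_{ij},t),\\
\Delta(p_i,p_j,p_k)=s_{ij}s_{ik}\,\beta(t_{ij},t_{ik}).
\end{gathered}
\end{equation}
The second, with suitable units $s_{ij}=-s_{ji}$, follows from \eqref{eq:degenerate} with $(x,y,z)=(p_i,p_j,t_{ij})$ and $d,e\in L$. The third follows by taking $d=p_k$ and $e=t_{ik}$ instead. The last expression in \eqref{eq:normal} is alternating in $i,j,k$ if and only if
\begin{equation}\label{eq:s}
s_{ik}\,\beta(t_{ij},t_{ik})=s_{jk}\,\beta(t_{ij},t_{jk})\qquad\text{for all distinct }i,j,k.
\end{equation}
These equations determine the $s_{ij}$ up to a common factor. Changing that factor amounts to rescaling the $p_i$ and multiplying $\Delta$ by a constant. Since every rescaling of $\beta$ extends to one of $\Delta$, restriction is injective. The Pl\"ucker relation for $t$ and $p_1,\dots,p_4$ has the form \eqref{eq:pencil}, with coefficients $(s_{12}s_{34},-s_{13}s_{24},s_{14}s_{23})$, so $\beta$ respects $\sigma$.

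Conversely, suppose that $\beta$ respects $\sigma$. The equations \eqref{eq:s} prescribe a ratio along each edge of the octahedron whose vertices are the six pairs $ij$. They can be solved provided that they are consistent around each of the eight faces. For a face $\{ij,jk,ki\}$ this is automatic, since $\beta$ is alternating. For a face $\{il,jl,kl\}$ it is equation \eqref{eq:involution} with $(a',b',c')=(t_{il},t_{jl},t_{kl})$. Choose a solution and define $\Delta$ by \eqref{eq:normal}. This is an alternating function with the correct support, and it remains to check that $\Delta(e,\cdot,\cdot)$ satisfies the Pl\"ucker relations for each element $e$.

If $e=p_i$, then $\Delta(e,\cdot,\cdot)$ is obtained from $\beta$ by letting $p_j$ be a copy of $t_{ij}$ scaled by $s_{ij}$, so there is nothing to prove. Let $e=t\in L$. The relations for quadruples with two or more points in $L$ are trivial. The relation for $t',p_i,p_j,p_k$ is a multiple of
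\[
s_{jk}\beta(t_{jk},t)+s_{ki}\beta(t_{ki},t)+s_{ij}\beta(t_{ij},t),
\]
which by \eqref{eq:s} is a multiple of \eqref{eq:plucker} for $(a,b,c)=(t_{jk},t_{ki},t_{ij})$. The relation for $p_1,\dots,p_4$ is \eqref{eq:pencil} with coefficients $(s_{12}s_{34},-s_{13}s_{24},s_{14}s_{23})$. By \eqref{eq:s}, it holds when $t$ is one of the $t_{ij}$. Its coefficients are therefore proportional to $(\kappa_1,\kappa_2,\kappa_3)$, and it holds for all $t$.
\end{proof}

\begin{prop}\label{prop:glue}
For every set $\cG$ of sextets in $L$ there is a $3$-connected matroid $M=M(L,\cG)$, containing $L$ as a line, with the following property. For every pasture $Q$, restriction to $L$ is a bijection from $\cX_M(Q)$ onto the set of rescaling classes of $Q$-lines that respect all members of $\cG$.
\end{prop}

\begin{proof}
A line is a modular flat exactly when it meets every hyperplane, so $L$ is modular in each $M_\sigma$. Suppose that $L$ is a modular line of matroids $M_1$ and $M_2$ with $E(M_1)\cap E(M_2)=L$. The flats of their generalized parallel connection are the sets $F$ for which $F_i=F\cap E(M_i)$ is a flat of $M_i$ for $i=1,2$, and $r(F)=r(F_1)+r(F_2)-r(F\cap L)$; see \cite{Bry}. If $F$ misses $L$, then each $F_i$ has corank at least $2$, and hence so does $F$. Thus $L$ is again modular. We may therefore let $M$ be the iterated generalized parallel connection along $L$ of the matroids $M_\sigma$, for $\sigma\in\cG$, with disjoint quadrangles. The assertion about $\cX_M(Q)$ follows by induction from Lemma~\ref{lem:quadrangle} and Theorem~\ref{thm:BLWZ}.

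The matroid $M$ is simple, each quadrangle spans $L$, and a set that spans $L$ and meets exactly $k$ quadrangles has rank $k+2$. Let $(X,Y)$ be a partition of $E(M)$, named so that $X$ spans $L$, and let $k$ be the number of quadrangles contained in $Y$. Then $r(X)=r(M)-k$. Also $r(Y)\geq k+2$ if $k\geq1$, and $r(Y)\geq\min(|Y|,2)$ if $k=0$. Hence $r(X)+r(Y)-r(M)\geq\min(|Y|,2)$, and $M$ is $3$-connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:foundations}}

We write down a $P_J$-line $\delta$ that encodes a presentation of $P$, together with a set $\cG$ of sextets that it respects. We then show that every line respecting $\cG$ is obtained from $\delta$ by a unique morphism.

\medskip\noindent\emph{Step 1: an alphabet.}
Let $1-\alpha_h+\gamma_h$, for $h=1,\dots,m$, represent the orbits of null triples of units of $P$. Every unit is a quotient of two elements of $I$. Taking a product of denominators, we find $\lambda\in I$ such that
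\begin{equation}\label{eq:lambda}
\lambda\alpha_h,\quad \lambda/\alpha_h,\quad \lambda\gamma_h,\quad \lambda\gamma_h/\alpha_h\ \in\ I\qquad\text{for all }h.
\end{equation}
Let $\cA_0=-\cA_0$ be a finite subset of $I$ that generates $P^\times$ and contains $J_0$, $\lambda$ and the elements \eqref{eq:lambda}. As an abelian group, $P^\times$ is presented on $\cA_0$ by finitely many relations $a_1\cdots a_i=b_1\cdots b_j$ with $i,j\geq1$. Let $\cA\subset I$ consist of $\cA_0$, the initial subproducts of both sides of these relations, and their negatives. Then $\cA$ has the following property.

\begin{enumerate}[label=(E)]
\item Let $Q$ be a pasture and let $\varphi:\cA\to Q^\times$ satisfy $\varphi(-r)=-\varphi(r)$ for $r\in\cA$, and $\varphi(rs)=\varphi(r)\varphi(s)$ whenever $r,s,rs\in\cA$. Then $\varphi$ extends to a group homomorphism $P^\times\to Q^\times$ with $\varphi(-1)=-1$.
\end{enumerate}

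\noindent Indeed, by induction $\varphi(a_1\cdots a_i)=\varphi(a_1)\cdots\varphi(a_i)$ for each initial subproduct, so $\varphi$ preserves the defining relations.

\medskip\noindent\emph{Step 2: the line $\delta$.}
Let $\Omega$ be the concatenation of all two-letter words over $\cA$, and let $\ell$ be its length. Consider the word
\[
(r_1,\dots,r_{n-1})\ =\ \big(\ \Omega,\ \lambda,\lambda,\lambda,\lambda,\ -\lambda,\ \underbrace{\lambda,\dots,\lambda}_{2m+3},\ \Omega\ \big).
\]
Put $k_h=\ell+7+2h$, so that $r_{k_h-1}=r_{k_h}=\lambda$. Let $L$ be the ordered set $0<1<\dots<n<\infty$, with an additional point $z_h$ inserted immediately after $k_h$ for each $h$. We call $k_h$ and $z_h$ \emph{twins}, and say that both have \emph{level} $k_h$; any other integer in $L$ is its own level. Define weights by
\[
w(1)=1,\qquad w(e)/w(e+1)=r_e,\qquad w(z_h)=\alpha_hw(k_h),\qquad w(\infty)=1 .
\]
Let $\delta:L^2\to P$ be the alternating function with
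\[
\delta(k_h,z_h)=\gamma_hw(k_h),\qquad \delta(x,y)=w(y)\quad\text{for all other pairs }x<y.
\]

Consider the Pl\"ucker expression $\delta(i,j)\delta(k,l)-\delta(i,k)\delta(j,l)+\delta(i,l)\delta(j,k)$ for $i<j<k<l$. If $(j,k)=(k_h,z_h)$, it equals $w(j)w(l)(1-\alpha_h+\gamma_h)$. Otherwise it equals $w(k)w(l)(s-1+1)$, where
\[
s\ =\ \frac{\delta(i,j)\delta(k,l)}{w(k)w(l)}\ =\ g\cdot r_ar_{a+1}\cdots r_{b-1}\cdot g'.
\]
Here $a<b$ are the levels of $j$ and $k$. We have $g\in\{1,\alpha_h,\gamma_h\}$ if $a=k_h$, and $g=1$ if $a$ is not the level of a pair of twins. Likewise $g'\in\{1,1/\alpha_h,\gamma_h/\alpha_h\}$ if $b=k_h$, and $g'=1$ otherwise. If $g\neq1$ then $r_a=\lambda$; if $g'\neq1$ then $r_{b-1}=\lambda$; and if both hold then $a<b-1$. By \eqref{eq:lambda}, it follows that $s\in I$.

Let $J$ be the set of all these elements $s$. The quadruple $(0,e,e+1,\infty)$ gives $s=r_e$, so $J_0\subset\cA\subset J$. By construction $\delta$ is a $P_J$-line, and every null triple of units of $P_J$ is a multiple of one of its Pl\"ucker relations.

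\medskip\noindent\emph{Step 3: the sextets.}
Let $x_1<\dots<x_6$ be points of $L$, no two of which are twins except possibly $x_1$ and $x_2$. There are units $v_2,\dots,v_6$ with $\delta(x_i,x_j)=v_j$ for all $i<j$. Let $\cG$ consist of all sextets of the following two kinds:
\begin{align*}
\text{(I)}\quad&\{x_1x_6,\,x_2x_5,\,x_3x_4\},\quad\text{where } v_2/v_3=v_4/v_5;\\
\text{(II)}\quad&\{x_1x_5,\,x_2x_6,\,x_3x_4\},\quad\text{where } v_2/v_3=-v_4/v_5.
\end{align*}

We claim that $\delta$ respects them. Put $(a,b,c)=(x_1,x_2,x_3)$, let $a',b',c'$ be their partners, and set
\[
(\kappa_1,\kappa_2,\kappa_3)=\Big(\frac{\delta(b,c)}{w(a')},\ \frac{\delta(c,a)}{w(b')},\ \frac{\delta(a,b)}{w(c')}\Big).
\]
If $t\leq x_3$, or if $t$ is the twin of $x_3$, then $\delta(t,x_j)=w(x_j)$ for $j=4,5,6$. In this case \eqref{eq:pencil} is a multiple of the Pl\"ucker relation for $a,b,c,t$. For every other $t$ we have $\delta(a,t)=\delta(b,t)=\delta(c,t)=w(t)$. Then \eqref{eq:pencil} is a multiple of the Pl\"ucker relation for $a',b',c',t$, provided that $(\kappa_1,\kappa_2,\kappa_3)$ is proportional to $(\delta(b',c'),\delta(c',a'),\delta(a',b'))$. For the two kinds of sextets, these triples are
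\begin{align*}
\text{(I)}\quad&(v_3/v_6,\,-v_3/v_5,\,v_2/v_4)\quad\text{and}\quad(-v_5,\,v_6,\,-v_6),\\
\text{(II)}\quad&(v_3/v_5,\,-v_3/v_6,\,v_2/v_4)\quad\text{and}\quad(-v_6,\,v_5,\,v_6).
\end{align*}
In each case the second is $-v_5v_6/v_3$ times the first, which proves the claim.

Now let $\beta$ be any $Q$-line that respects $\cG$, and write $\beta_{ij}=\beta(x_i,x_j)$. Among the equations \eqref{eq:involution} are
\begin{align}
\beta_{12}\beta_{35}\beta_{46}&=\beta_{13}\beta_{24}\beta_{56}&&\text{for kind (I)},\label{eq:I}\\
\beta_{16}\beta_{24}\beta_{35}&=\beta_{14}\beta_{25}\beta_{36}&&\text{for kind (II)},\label{eq:IIa}\\
\beta_{12}\beta_{36}\beta_{45}&=-\beta_{13}\beta_{24}\beta_{56}&&\text{for kind (II)}.\label{eq:IIb}
\end{align}

\medskip\noindent\emph{Step 4: $\beta$ has the same shape as $\delta$.}
A \emph{transversal} is a subset of $L$ obtained by discarding one point from each pair of twins. Fix a transversal, name its points $0,1,\dots,n$ according to their levels, and put $n+1=\infty$. For $1\leq e\leq n-1$, call $w(e)/w(e+1)$ the \emph{label} of $e$. It equals $r_e$, except that the labels of $k_h-1$ and $k_h$ are $\lambda/\alpha_h$ and $\lambda\alpha_h$ when $z_h$ is kept. So every label lies in $\cA$ and occurs in both copies of $\Omega$, which are the same for all transversals. We claim that
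\begin{equation}\label{eq:square}
\beta(i,k)\,\beta(i+1,k+1)=\beta(i,k+1)\,\beta(i+1,k)\qquad\text{for } 2\leq i+2\leq k\leq n.
\end{equation}
Let $x$ range over $\{i,i+1\}$ and $y$ over $\{k,k+1\}$. There are three cases.
\begin{itemize}
\item If $k\leq\ell+6$, choose $f$ in the second copy of $\Omega$ with the same label as $k$. By \eqref{eq:I} for $(x,k,k+1,f,f+1,\infty)$, the ratio $\beta(x,k)/\beta(x,k+1)$ does not depend on $x$.
\item If $i\geq\ell+2$, choose $e$ in the first copy of $\Omega$ with the same label as $i$. By \eqref{eq:I} for $(0,e,e+1,i,i+1,y)$, the ratio $\beta(i,y)/\beta(i+1,y)$ does not depend on $y$.
\item Otherwise $x\leq\ell+2$ and $y\geq\ell+7$. The labels of $\ell+3$ and $\ell+5$ are $\lambda$ and $-\lambda$. By \eqref{eq:IIa} for $(x,\ell+3,\ell+4,\ell+5,\ell+6,y)$, the value $\beta(x,y)$ is a function of $x$ times a function of $y$.
\end{itemize}
This proves \eqref{eq:square}. Multiplying instances of it, we obtain $\beta(0,y)\beta(x,\infty)=\beta(0,\infty)\beta(x,y)$ whenever $0<x<y<\infty$ lie in a common transversal. Rescale $\beta$ so that $\beta(x,\infty)=1$ for all $x\neq\infty$, and put $W(y)=\beta(0,y)$. Then
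\[
\beta(x,y)=W(y)\qquad\text{whenever $x<y$ are not twins.}
\]

\medskip\noindent\emph{Step 5: the morphism.}
For $x_1<\dots<x_6$ as in Step 3, there are now units $V_j$ with $\beta_{ij}=V_j$ for all $i<j$. Equations \eqref{eq:I} and \eqref{eq:IIb} become the rule
\begin{equation}\label{eq:rule}
v_2/v_3=\pm\, v_4/v_5\quad\Longrightarrow\quad V_2/V_3=\pm\, V_4/V_5,
\end{equation}
with the same sign on both sides.

In a transversal, put $R_e=W(e)/W(e+1)$. Apply \eqref{eq:rule} to $(0,e,e+1,f,f+1,\infty)$, where $f\geq e+2$. It shows that $R_e=R_f$ if $e$ and $f$ have equal labels, and $R_e=-R_f$ if they have opposite labels. Every index is at distance at least $2$ from one of the two copies of $\Omega$. Hence there is a function $\varphi:\cA\to Q^\times$, with $\varphi(-r)=-\varphi(r)$, such that in every transversal $R_e$ is the value of $\varphi$ at the label of $e$.

Suppose that $r,s,rs\in\cA$. Choose consecutive indices $e,e+1$ with labels $r,s$ in the first copy of $\Omega$, and $f$ with label $rs$ in the second. The rule for $(0,e,e+2,f,f+1,\infty)$ gives $\varphi(r)\varphi(s)=\varphi(rs)$. By (E), $\varphi$ extends to a homomorphism $P^\times\to Q^\times$ preserving $-1$. We conclude that $W(y)=W(1)\varphi(w(y))$ for all $y\neq0,\infty$.

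It remains to treat the twins. Choose $f$ with label $\lambda\gamma_h$ in the second copy of $\Omega$. The rule for $(k_h,z_h,k_h+1,f,f+1,\infty)$ gives
\[
\beta(k_h,z_h)=W(k_h+1)\,\varphi(\lambda\gamma_h)=W(1)\,\varphi\big(\delta(k_h,z_h)\big).
\]
Thus, after rescaling the point $\infty$, we have $\beta=W(1)\cdot\varphi\circ\delta$. In particular $\varphi$ sends the Pl\"ucker relations of $\delta$ into $N_Q$, so by Step 2 it is a morphism $P_J\to Q$. It is determined by the rescaling class of $\beta$, because $\cA$ generates $P^\times$ and
\[
r_e=\frac{\delta(0,e)\,\delta(e+1,\infty)}{\delta(0,e+1)\,\delta(e,\infty)}
\]
is invariant under rescaling.

We have shown that $\varphi\mapsto\varphi\circ\delta$ is a natural bijection from $\Hom(P_J,Q)$ to the set of rescaling classes of $Q$-lines respecting $\cG$. By Proposition~\ref{prop:glue} and the Yoneda lemma, $P_J$ is the foundation of $M(L,\cG)$. \qed

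\subsection{Proof of Theorem \ref{thm:dressians}}

The line $\delta$ cannot be realized over a field, so we need a different one. We take the vertices of a regular polygon, colored at random, and use only those reflection symmetries that are compatible with the colors in prescribed ways. Throughout, $\T$-lines are written additively as $\nu=-\log\beta$. Their cross ratios and trees are recalled in Appendix~\ref{app:trees}.

Let $C$ be a finite set of colors with a distinguished element $o$. By Lemma~\ref{lem:coloring}, there are an odd prime $N$ and a coloring $\chi$ of $L=\Z/N\Z$ by $C$ with the following property.
\begin{enumerate}[label=(R)]
\item For each set $X\subset L$ with $|X|\leq7$ and each assignment of colors to $X$, there are at least $40$ elements $s\in L$ such that $s-x$ has the color assigned to $x$, for all $x\in X$.
\end{enumerate}
Replacing $X$ by $-X$, we see that the same holds for the translates $s+x$. Write $L_i=\chi^{-1}(i)$.

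A sextet $\{aa',bb',cc'\}$ is \emph{arithmetic} if $a+a'=b+b'=c+c'$. Its \emph{type} is the list of the colors of its three pairs. By (R), there are arithmetic sextets of every type, even with $a,b,c$ prescribed points of the appropriate colors: at most six values of $s=a+a'$ fail to give six distinct points.

Let $\cU$ be the set of symmetric functions $g:C^2\to\R_{\geq0}$ such that $g(o,i)=0$ for all $i$, and such that the minimum of $g(i,j),g(j,k),g(i,k)$ is attained at least twice for all $i,j,k\in C$, distinct or not. Each $g\in\cU$ defines a $\T$-line $\nu_g(x,y)=g(\chi(x),\chi(y))$.

\begin{prop}\label{prop:colors}
Let $\nu$ be a $\T$-line on $L$ that respects every arithmetic sextet of type $(ii,jj,kk)$, for all $i,j,k\in C$. Then $\nu$ is rescaling equivalent to $\nu_g$ for a unique $g\in\cU$, and the entries of $g$ are cross ratios of $\nu$.
\end{prop}

\begin{proof}
\emph{(a) If a map $x\mapsto s\pm x$ preserves the colors of a four-element set $X$, then it preserves the cross ratios of $\nu$ on $X$.}

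Suppose first that the map is $x\mapsto x'=s-x$ and that $s-X$ is disjoint from $X$. Put $D(x,y)=\nu(x,y)-\nu(x',y')$ for distinct $x,y\in X$. For distinct $a,b,c\in X$, equation \eqref{eq:involution} with $b$ and $b'$ interchanged reads
\[
D(a,b)-D(c,b)=\nu(a,c')-\nu(c,a').
\]
The right-hand side does not involve $b$. Hence $D(a,b)+D(c,d)=D(a,d)+D(c,b)$, which is the assertion. For a general map with image $Y$, use (R) to find $s'$ such that $Z=s'-X$ has the same colors as $X$ and is disjoint from $X\cup Y$; at most $32$ values of $s'$ are excluded. If $Y$ is a translate of $X$, then both $X$ and $Y$ are reflections of $Z$, and the first case applies twice. If $Y$ is a reflection of $X$, then it is a translate of $Z$, and we use the two cases already treated.

\emph{(b) For each color $i$, all cross ratios of $\nu$ on $L_i$ vanish.}

Assign to each quadruple in $L$ the cross ratios of a translate of it that lies in $L_i$. By (R) and (a), this is well defined. These are the cross ratios of a $\T$-line $\nu_i$ on $L$. Indeed, normalize by $\nu_i(0,x)=\nu_i(1,2)=0$. Then $\nu_i(x,y)$ is determined by the cross ratios on $\{0,1,2,x,y\}$, and each condition to be verified involves only $0,1,2$ and four further points, all of which can be translated into $L_i$ at once.

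The tree of $\nu_i$ is invariant under translation. Group its leaves according to the vertex to which they are attached. This is a translation-invariant partition of $\Z/N\Z$, and some block has at least two elements. Since $N$ is prime, there is only one block. So the tree is a star, and (b) follows.

By (b), the tree of $\nu$ has a vertex $v_i$ such that the points of $L_i$ lie in distinct branches at $v_i$.

\emph{(c) Every $a\in L_i$ is adjacent to $v_i$.}

Otherwise the branch at $v_i$ containing $a$ contains a second leaf $b$, of some color $j\neq i$. Choose $c,d\in L_i$ such that the seven points $a,b,c,d,2a-b,2a-c,2a-d$ are distinct. The path from $a$ to $b$ is disjoint from the path from $c$ to $d$. By (R), there are two different translations, each of which moves $b$ and $2a-b$ into $L_j$ and the other five points into $L_i$. Let $s$ be one of them. Apply (a) to $\{a,b,c,d\}$ and the maps $x\mapsto s+x$ and $x\mapsto s+2a-x$. We find that the branch at $v_i$ containing $s+a$ contains both $s+b$ and $s+2a-b$. It therefore contains $v_j$. The two values of $s$ give two different branches, which is absurd.

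By (c), $\nu$ is rescaling equivalent to $\nu_g$, where $g(i,j)$ is the length of the common part of the paths from $v_o$ to $v_i$ and to $v_j$. Finally, $g(i,j)=\nu(a,b)+\nu(c,d)-\nu(a,c)-\nu(b,d)$ for any distinct points $a\in L_i$, $b\in L_j$ and $c,d\in L_o$.
\end{proof}

Now let $\Sigma$ be a pointed trinomial fan.

\medskip\noindent\emph{Step 1: a normal form for $\Sigma$.}
The convex hull of $\Sigma$ is a strictly convex rational cone, so after a rational change of coordinates $\Sigma\subset\R^d_{\geq0}$. Clear denominators in each defining triple of forms, and add a large multiple of $x_1+\dots+x_d$ to all three. All forms then have positive integer coefficients. Introduce new variables for the partial sums needed to build these forms, and for the sum of each triple. In this way we may assume that $\Sigma$ is the subset of $\R^V_{\geq0}$ defined by finitely many
\begin{itemize}
\item \emph{sum conditions} $x_w=x_u+x_v$, and
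\item \emph{minimum conditions}, stating that $\min(x_u,x_v,x_w)$ is attained at least twice.
\end{itemize}
Moreover, each minimum condition comes with a variable $z$ such that $x_z\geq x_u,x_v,x_w$ on $\Sigma$.

\medskip\noindent\emph{Step 2: the matroid.}
Let $C$ be the disjoint union of the following \emph{blocks}: $\{o\}$; a block $\{u\}$ for each $u\in V$; a block $\{p,q\}$ for each sum condition; and a block $\{p,q,r\}$ for each minimum condition. For $x\in\R^V$, let $g_x$ be the symmetric block-diagonal matrix whose blocks are, respectively,
\[
(0),\qquad (x_u),\qquad \begin{pmatrix}x_u&x_u\\x_u&x_w\end{pmatrix},\qquad \begin{pmatrix}x_z&x_u&x_w\\x_u&x_z&x_v\\x_w&x_v&x_z\end{pmatrix}.
\]
Let $\cG$ be the set of all arithmetic sextets of the following types:
\begin{enumerate}[label=(T\arabic*)]
\item $(ii,jj,kk)$, for all $i,j,k\in C$;
\item $(io,jo,oo)$, for $i$ and $j$ in different blocks;
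\item $(iu,ju,oo)$, whenever $i,j$ lie in the block of a condition (possibly $i=j$) and the $(i,j)$ entry of $g_x$ is the variable $x_u$;
\item $(qv,qv,po)$, for each sum condition $x_w=x_u+x_v$ with block $\{p,q\}$.
\end{enumerate}
Put $M=M(L,\cG)$.

\medskip\noindent\emph{Step 3: the Dressian of $M$.}
Let $\nu$ be a $\T$-line respecting $\cG$. By (T1) and Proposition~\ref{prop:colors}, we may assume that $\nu=\nu_g$ with $g\in\cU$. Put $x_u=g(u,u)$ for $u\in V$. For a sextet of type $(iu,ju,oo)$, equation \eqref{eq:involution} with $(a,b,c)$ of colors $(i,u,o)$ says that $g(i,j)=g(u,u)$. So (T2), where $u=o$, and (T3) give $g=g_x$. For (T4), the same equation with $(a,b,c)$ of colors $(q,v,p)$ says that
\[
g(q,q)+g(p,v)=g(v,v)+g(p,q),
\]
that is, $x_w=x_v+x_u$. The minimum conditions hold because $g\in\cU$. Hence $x\in\Sigma$.

Conversely, let $x\in\Sigma$ and $g=g_x$. Then $g\in\cU$, since $g$ is nonnegative and each block satisfies the defining condition. To see that $\nu_g$ respects $\cG$, we list the three terms of \eqref{eq:pencil}, for suitable constants $\kappa_i$, as functions of the color $t$ of the variable point:
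\[
\begin{array}{llll}
\text{(T1)}&2g(i,t)+2g(j,k),&2g(j,t)+2g(i,k),&2g(k,t)+2g(i,j);\\[2pt]
\text{(T2), (T3)}&g(i,t)+g(u,t),&g(j,t)+g(u,t),&g(i,j);\\[2pt]
\text{(T4)}&g(q,t)+g(v,t),&g(q,t)+g(v,t),&g(p,t)+x_v.
\end{array}
\]
Here $u=o$ for (T2). At a point of the sextet, the term belonging to its own pair is to be omitted, and substitution shows that the other two agree. At any other point, the minimum must be attained twice. For (T1) this is the four-point condition for $g$. For (T2) and (T3), the three terms are equal if $t=u$, and otherwise they are $g(i,t),g(j,t),g(i,j)$. For (T4), the first two terms equal $x_u$, $x_w$, $x_v$ or $0$ according as $t$ is $p$, $q$, $v$ or another color. The third is then $x_w$, $x_w$, $x_v$ or $x_v$, so it is at least as large.

Thus $x\mapsto\nu_{g_x}$ is a bijection from $\Sigma$ to $\cX_M(\T)$. The cross ratios of $\nu_{g_x}$ are linear in $x$, and the $x_u$ are among them. Moreover, the cross ratios on $L$ span the space of linear forms on $\Hom(F_M^\times,\R)$. This follows from the injectivity in Proposition~\ref{prop:glue}, applied to the pasture with unit group $\R$ in which all triples of units are null. So the bijection is a linear isomorphism of fans.

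\medskip\noindent\emph{Step 4: representations over fields.}
Let $K$ be algebraically closed. If $K$ has characteristic $N$, put $\beta(a,b)=a-b$. Otherwise put $\beta(a,b)=\zeta^{a-b}-\zeta^{b-a}$, where $\zeta$ is a primitive $N$-th root of unity. Over $\R$, put $\beta(a,b)=\sin(2\pi(a-b)/N)$. In each case $\beta$ is a line, and for $a+a'=s$ we have
\[
\beta(a,t)\beta(a',t)=h_s(t)-e_{aa'},
\]
where $h_s$ depends only on $s$ and the constant $e_{aa'}$ does not depend on $t$. The three constants of an arithmetic sextet are distinct, because the three functions have different zeros. So \eqref{eq:pencil} holds, with their differences as coefficients. This proves (1).

For (2), let $\cG_o$ be the set of arithmetic sextets contained in $L_o$. Parts (a) and (b) of the proof of Proposition~\ref{prop:colors}, for the color $o$, use only these sextets and the restriction of $\nu$ to $L_o$. Hence the reduced Dressian of $M(L_o,\cG_o)$ is a point. Let $K$ be any field, and view a class in $\cX_M(K)$ as an injection $L\to\mathbb P^1(K)$ modulo $\mathrm{PGL}_2(K)$. By Lafforgue's theorem \cite[Corollary 2.2]{BL23}, there are finitely many possibilities for its restriction to $L_o$. Every $a\notin L_o$ belongs to a sextet of type (T2) whose other five points lie in $L_o$. Equation \eqref{eq:involution} then determines $\beta(a,b')/\beta(a,c')$, and with it the position of $a$. So $\cX_M(K)$ is finite. \qed

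\appendix

\section{Pastures and foundations}\label{app:pastures}

We follow \cite{BL25,BLZ}. A \emph{pasture} $P$ is a multiplicative abelian group $P^\times$ with an absorbing element $0$ adjoined, together with a \emph{null set} $N_P$ of unordered triples, written $a+b+c$. The null set is stable under multiplication by elements of $P$, and there is an element $-1\in P^\times$ such that $a+b+0\in N_P$ exactly when $b=-a$. A \emph{morphism} is a multiplicative map that preserves $0$, $1$ and null triples. A unit $a$ is \emph{fundamental} if $a+b-1\in N_P$ for some unit $b$. We call $P$ \emph{finitely presented} if $P^\times$ is finitely generated and has finitely many orbits on $N_P$.

A field is a pasture in the evident way. The Krasner hyperfield is $\{0,1\}$ with $1+1+1$ null, and the sign hyperfield is $\{0,\pm1\}$ with $\pm(1+1-1)$ as its only null triples of units. The tropical hyperfield $\T$ is $\R_{\geq0}$, a triple being null when its maximum is attained at least twice.

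Let $M$ be a matroid of rank $r$ on $E$. A \emph{$Q$-representation} of $M$ is an alternating function $\Delta:E^r\to Q$ that is nonzero exactly on the bases, and such that $\Delta(e_1,\dots,e_{r-2},\cdot,\cdot)$ satisfies \eqref{eq:plucker} for all $e_1,\dots,e_{r-2}\in E$. To \emph{rescale} $\Delta$ is to replace it by $c\,c_{e_1}\cdots c_{e_r}\Delta(e_1,\dots,e_r)$, for units $c$ and $c_e$. The functor $\cX_M$ of rescaling classes is represented by the foundation $F_M$ \cite{BL21}. We use the following result, whose hypothesis of modularity on both sides cannot be dropped.

\begin{thm}[{\cite[Theorem A(1)]{BLWZ}}]\label{thm:BLWZ}
Let $M_1$ and $M_2$ be matroids with $E(M_1)\cap E(M_2)=T$ and $M_1|T=M_2|T$, and suppose that $T$ is a modular flat of both. Let $M$ be their generalized parallel connection. Then $F_M\cong F_{M_1}\otimes_{F_{M_1|T}}F_{M_2}$. That is, for every pasture $Q$, restriction gives a bijection
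\[
\cX_M(Q)\ \longrightarrow\ \cX_{M_1}(Q)\times_{\cX_{M_1|T}(Q)}\cX_{M_2}(Q).
\]
\end{thm}

\section{Trees and colorings}\label{app:trees}

In additive notation, a $\T$-line on $L$ is a symmetric real function $\nu$ on pairs of distinct points that satisfies the \emph{four-point condition}: the minimum of
\[
\nu(a,b)+\nu(c,d),\qquad\nu(a,c)+\nu(b,d),\qquad\nu(a,d)+\nu(b,c)
\]
is attained at least twice. The differences of these three sums are the \emph{cross ratios} of $\nu$, and they determine $\nu$ up to rescaling.

There is a unique metric tree with leaf set $L$, with no vertices of degree two, with positive lengths on the inner edges and with length zero on the pendant edges, such that $\nu$ is rescaling equivalent to $-\frac12\dist$; see \cite{SS}. Whether the paths from $a$ to $b$ and from $c$ to $d$ are disjoint depends only on the cross ratios on $\{a,b,c,d\}$. A \emph{branch} at a vertex $v$ is a connected component of the tree with $v$ removed.

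The set $\cU$ has a similar standard description. Its elements are the functions $g(i,j)$ that measure the common part of the paths from $v_o$ to $v_i$ and to $v_j$, for a family of points $(v_i)_{i\in C}$ in a metric tree. In particular, they satisfy the four-point condition, with repeated arguments allowed.

\begin{lemma}\label{lem:coloring}
For every finite set $C$ and every sufficiently large prime $N$, there is a coloring $\chi:\Z/N\Z\to C$ with property {\rm(R)}.
\end{lemma}

\begin{proof}
Color the residues independently and uniformly at random. Fix $X$ and an assignment of colors. A set $s-X$ meets $s'-X$ for at most $49$ values of $s'$, so we can choose $\lfloor N/49\rfloor$ values of $s$ for which the sets $s-X$ are pairwise disjoint. These sets receive the assigned colors independently, each with probability at least $|C|^{-7}$. The probability that fewer than $40$ of them do so is exponentially small in $N$. There are only $O(N^7)$ choices of $X$ and of the assignment, so with positive probability none of them fails.
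\end{proof}

\end{document}
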